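\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\df}{\stackrel{\rm def}{=}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of global regularity for the full\\
coupled Navier-Stokes and Q-tensor system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we give a short proof of the global regularity theorem of Paicu and Zarnescu \cite{pz} for the Beris-Edwards model \cite{be} of a nematic liquid crystal in the plane. The unknowns are the velocity $u$ of an incompressible fluid and a symmetric traceless matrix $Q$ that records the alignment of its molecules. The flow transports, rotates and stretches $Q$, and $Q$ acts back on the flow through an elastic stress. The strength of the stretching is a real parameter $\xi$.

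\smallskip
The theorem states that, for any $s>0$, initial data $(\bar Q,\bar u)\in H^{s+1}\times H^s$ give rise to a global solution that keeps this regularity and obeys
\begin{equation}\label{pzbound}
L\|\nabla Q(t)\|_{H^s}^2+\|u(t)\|_{H^s}^2\le K\big(e+\|\bar Q\|_{H^{s+1}}+\|\bar u\|_{H^s}\big)^{e^{e^{e^{Kt}}}},
\end{equation}
the growth being at most doubly exponential when $\xi=0$. We prove this for all $s>0$ and all $\xi\in\R$, with one exponential fewer in \eqref{pzbound}; see Theorem~\ref{thm}.

\smallskip
The first part of the paper bounds the solution in the energy space, and the second part treats the higher norms. There the terms of highest order cancel and leave commutators, whose coefficients are quadratic in $Q$ when $\xi\neq0$. Estimating them costs a factor $\|Q\|_{L^\infty}^2$, that is, a logarithm of the norm being estimated, so there is almost no room for any further loss. Our main observation is that no further loss occurs if one works at a \emph{fractional} level $0<r<1$, since the product then maps $H^r\times H^{1-r}$ into $L^2$ (this fails for $r=0$ and $r=1$). Any such level is subcritical, so it controls all the higher norms polynomially. As a result, a single differential inequality gives local existence, the global bound and the propagation of every Sobolev norm.

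\smallskip
Let us compare this with earlier work. For $\xi=0$, global regularity was proved in \cite{pz0} for $s>1$; see De Anna \cite{da} for $0<s\le1$ and \cite{cmwz} for active nematics. These papers use Littlewood-Paley theory. So does \cite{pz}, where forty-three remainder terms are estimated. The argument there is closed by combining the inequality of Brezis and Gallouet \cite{bg} with the sharp constant in $H^1\subset L^p$, for an exponent $p$ that depends on the solution. Cavaterra, Rocca, Wu and Xu \cite{crwx} treat $s=1$ on the torus without dyadic decompositions, but keep this last device and the double logarithm that it produces. We need neither dyadic decompositions nor a variable exponent. As is noted in \cite{crwx}, the journal version of \cite{pz} takes $|\xi|$ small, because of the energy estimate on an unbounded domain. We avoid this restriction by adding a multiple of $\int\ln(1+|Q|^2)$ to the energy. Weak solutions in the whole space are studied further in \cite{dz}, which proves their uniqueness in the plane, and in \cite{zsx}, which allows any $\xi$ in $\R^3$. None of these results is used below.

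From \cite{pz0,pz} we retain the energy law, the idea of reusing its cancellation at higher regularity, the Fourier truncation and the use of the Brezis-Gallouet inequality. The product laws we need are classical \cite{bcd}. The commutator estimate is of Kato-Ponce type \cite{kp}, and we prove it by the familiar method of bounding its symbol, as for instance in \cite{fmrr}.

\smallskip
We now write down the equations. Given a matrix $A$ with symmetric part $D$ and antisymmetric part $\Omega$, we set $G\df Q+\frac12\Id$ and
\begin{equation}\label{defS}
S_QA\df(\xi D+\Omega)G+G(\xi D-\Omega)-2\xi G\tr(QA).
\end{equation}
The molecular field is
\begin{equation}\label{defH}
H\df L\Delta Q-aQ+b\Big[Q^2-\frac{\tr(Q^2)}{2}\Id\Big]-cQ\tr(Q^2)=L\Delta Q-aQ-c|Q|^2Q.
\end{equation}
The bracket is the traceless part of $Q^2$, and it vanishes for symmetric traceless $2\times2$ matrices. The system, posed on $\R^2$, reads
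\begin{equation}\label{system}
\left\{\begin{array}{l}
\partial_tQ+u\cdot\nabla Q-S_Q\nabla u=\Gamma H,\\
\partial_tu+u\cdot\nabla u=\nu\Delta u+\nabla p+\nabla\cdot(\tau+\sigma),\\
\nabla\cdot u=0,
\end{array}\right.
\end{equation}
with the stresses
\[
\tau\df-\xi(GH+HG)+2\xi G\tr(QH)-L\Big(\nabla Q\odot\nabla Q+\frac{|Q|^2}{2}\Id\Big),\qquad \sigma\df QH-HQ.
\]
Throughout, $L,\Gamma,\nu,c>0$, while $a,b,\xi\in\R$ are arbitrary.

\smallskip
{\bf Notations and conventions.} The tensor $Q$ takes values in the space $S_0^{(2)}$ of symmetric traceless $2\times2$ matrices, and all velocities are divergence free; this includes the initial data. We sum over repeated greek indices and write $A:B=A_{\alpha\beta}B_{\alpha\beta}$, $|A|^2=A:A$, $(\nabla u)_{\alpha\beta}=\partial_\beta u_\alpha$, $(\nabla\cdot A)_\alpha=\partial_\beta A_{\alpha\beta}$ and $(\nabla Q\odot\nabla Q)_{\alpha\beta}=\partial_\alpha Q:\partial_\beta Q$. The $L^2(\R^2)$ inner product is $(\cdot,\cdot)$ and $\mathcal P$ is the Leray projector. We let $\Lambda$ be the Fourier multiplier with symbol $\jb k=(1+|k|^2)^{1/2}$, and we put
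\[
\|f\|_{H^\mu}\df\|\Lambda^\mu f\|_{L^2},\qquad \|f\|_\W\df\|\hat f\|_{L^1},\qquad
X_\mu^2\df L\|Q\|_{H^{\mu+1}}^2+\|u\|_{H^\mu}^2 .
\]
The function $\mu\mapsto X_\mu$ is nondecreasing and, by H\"older's inequality, logarithmically convex. Constants $C$ depend only on the coefficients of the system and on the Sobolev exponents. Constants $K$ may also depend on the initial data. Both may change from line to line.

We use the Sobolev embeddings and the following textbook facts.
\begin{itemize}
\item[(F1)] For $s>0$, $H^{s+1}(\R^2)$ is an algebra, and the product is continuous from $H^{s+1}\times H^s$ to $H^s$ \cite{bcd}.
\item[(F2)] If $f\in L^2(0,T;H^{\mu+1})$ and $\partial_tf\in L^2(0,T;H^{\mu-1})$, then $f\in C([0,T];H^\mu)$, and $\|f\|_{H^\mu}^2$ is absolutely continuous with derivative $2(\Lambda^{\mu-1}\partial_tf,\Lambda^{\mu+1}f)$ \cite{lm}.
\item[(F3)] A sequence for which the two norms in the hypothesis of (F2) are bounded is relatively compact in $L^2(0,T;H^{\mu'+1}_{loc})\cap C([0,T];H^{\mu'}_{loc})$ for every $\mu'<\mu$ (the Aubin-Lions lemma \cite{simon}).
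\end{itemize}

\section{The energy balance and a priori bounds}

Both the energy law and the higher estimates rest on one algebraic fact: the part of the stress that involves $H$ is minus the adjoint of $S_Q$ applied to $H$.

\begin{lemma}\label{lem:adj}
Let $Q,B\in S_0^{(2)}$ and let $A$ be traceless. Then $S_QA\in S_0^{(2)}$ and
\begin{equation}\label{adj}
S_QA:B=A:S_Q^*B,\qquad\text{where}\quad S_Q^*B\df BQ-QB+\xi(GB+BG)-2\xi G\tr(QB).
\end{equation}
\end{lemma}

{\bf Proof.} The matrix $S_QA=\Omega Q-Q\Omega+\xi(DG+GD)-2\xi G\tr(QA)$ is symmetric, and its trace is $2\xi\tr(QD)-2\xi\tr(QA)=0$. Since the trace is cyclic,
\[
(\Omega Q-Q\Omega):B=A:(BQ-QB),\qquad (DG+GD):B=A:(GB+BG).
\]
Finally $(G:B)\tr(QA)=\tr(QB)(G:A)$, because $A$ and $B$ are traceless. $\Box$

\medskip
After eliminating the pressure, \eqref{system} therefore becomes
\begin{equation}\label{sys}
\left\{\begin{array}{l}
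\partial_tQ=\Gamma H+S_Q\nabla u-u\cdot\nabla Q,\\[2pt]
\partial_tu=\nu\Delta u-\mathcal P\nabla\cdot\big(S_Q^*H+u\otimes u+L\nabla Q\odot\nabla Q\big).
\end{array}\right.
\end{equation}
Fix $s>0$. We call a distributional solution of \eqref{sys} \emph{regular on $[0,T]$} if
\begin{equation}\label{class}
(Q,u)\in L^\infty(0,T;H^{s+1}\times H^s)\cap L^2(0,T;H^{s+2}\times H^{s+1}).
\end{equation}
By (F1), a bound in \eqref{class} gives a bound in $L^2(0,T;H^s)$ for each term on the right of the first equation and for each term under the divergence in the second. Thus $\partial_t(Q,u)\in L^2(0,T;H^s\times H^{s-1})$, and (F2) applies to $X_\theta^2$ for all $\theta\le s$. Moreover $Q$ is bounded and belongs to $H^1(0,T;L^2)$, so the chain rule applies to the integrals of functions of $Q$ used below.

\begin{proposition}\label{prop:energy}
A regular solution on $[0,T]$ satisfies, with $K$ independent of $T$,
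\begin{equation}\label{energybound}
X_0^2(t)+\int_0^tX_1^2\,dt'\le Ke^{Kt},\qquad 0\le t\le T.
\end{equation}
\end{proposition}

{\bf Proof.} Let $w\df\frac L2|\nabla Q|^2+\frac a2|Q|^2+\frac c4|Q|^4$ and $E\df\int(\frac12|u|^2+w)\,dx$. Using \eqref{sys} and $(u\otimes u,\nabla u)=0$, we find
\begin{align*}
E'=(u,\partial_tu)-(H,\partial_tQ)={}&-\nu\|\nabla u\|_{L^2}^2-\Gamma\|H\|_{L^2}^2+\big[(S_Q^*H,\nabla u)-(H,S_Q\nabla u)\big]\\
&+\big[L(\nabla Q\odot\nabla Q,\nabla u)+(H,u\cdot\nabla Q)\big].
\end{align*}
The first bracket vanishes by Lemma~\ref{lem:adj}. The second vanishes because $H:\partial_\alpha Q=L\partial_\beta(\partial_\alpha Q:\partial_\beta Q)-\partial_\alpha w$ and $\nabla\cdot u=0$.

When $a\le0$ the energy $E$ does not control $X_0$, so we also consider $N\df\int\ln(1+|Q|^2)\,dx$. The transport term does not contribute to $N'$, and $|S_QA|\le C(1+|Q|^2)|A|$. Hence
\[
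N'=\int\frac{2Q}{1+|Q|^2}:(\Gamma H+S_Q\nabla u)\,dx\le C\|Q\|_{L^2}\big(\|H\|_{L^2}+\|\nabla u\|_{L^2}\big).
\]
There is $M=M(a,c)>0$ such that
\[
\frac a2y+\frac c4y^2+M\ln(1+y)\ge y\qquad\text{for all }y\ge0.
\]
Indeed, the first two terms suffice for $y\ge y_*\df(4+2|a|)/c$, and $\ln(1+y)\ge y/(1+y_*)$ for $y\le y_*$. Then $\tilde E\df E+MN$ satisfies $X_0^2\le C\tilde E$, and Young's inequality gives
\[
\tilde E'+\frac\nu2\|\nabla u\|_{L^2}^2+\frac\Gamma2\|H\|_{L^2}^2\le C\|Q\|_{L^2}^2\le C\tilde E .
\]
By Gronwall's lemma, $X_0^2(t)+\int_0^t(\|\nabla u\|_{L^2}^2+\|H\|_{L^2}^2)\,dt'\le Ke^{Kt}$. To conclude, note that \eqref{defH} and $H^1\subset L^6$ give $L\|\Delta Q\|_{L^2}\le\|H\|_{L^2}+C(X_0+X_0^3)$. $\Box$

\section{Global regularity, using a single logarithm}

We can now state the main result.

\begin{theorem}\label{thm}
Let $s>0$, $\xi\in\R$ and $(\bar Q,\bar u)\in H^{s+1}(\R^2)\times H^s(\R^2)$. Then \eqref{system} has a global solution with initial value $(\bar Q,\bar u)$ such that
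\[
Q\in C(\R_+;H^{s+1})\cap L^2_{loc}(\R_+;H^{s+2}),\qquad u\in C(\R_+;H^s)\cap L^2_{loc}(\R_+;H^{s+1}).
\]
For all $t\ge0$ it satisfies
\begin{equation}\label{rate}
L\|Q(t)\|_{H^{s+1}}^2+\|u(t)\|_{H^s}^2\le Ke^{e^{e^{Kt}}},
\end{equation}
where $K$ depends only on the initial data, on $s$ and on the coefficients of the system. In particular \eqref{pzbound} holds. If $\xi=0$, the right-hand side of \eqref{rate} can be replaced by $Ke^{e^{Kt}}$.
\end{theorem}

\begin{remark}
The commutator estimate \eqref{comm} below is the product estimate \eqref{prod} with one derivative moved from $g$ to $f$. Up to a factor $1+|\xi|\|Q\|_\W$, the commutators left by the cancellation \eqref{adj} are thus no worse than the Navier-Stokes term $u\otimes u$. This factor is the only source of a logarithm in the estimates of the higher norms.
\end{remark}

\subsection{Products and commutators}

We write $[\Lambda^\theta,f]g\df\Lambda^\theta(fg)-f\Lambda^\theta g$.

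\begin{lemma}\label{lem:prod}
Let $\theta>0$ and $0<r<1$. For functions on $\R^2$ we have $\|fg\|_\W\le C\|f\|_\W\|g\|_\W$ and
\begin{align}
\|fg\|_{H^\theta}&\le C\big(\|f\|_\W\|g\|_{H^\theta}+\|f\|_{H^\theta}\|g\|_\W\big),\label{tame}\\
\|fg\|_{H^\theta}&\le C\big(\|f\|_{H^r}\|g\|_{H^{\theta+1-r}}+\|f\|_{H^{\theta+1-r}}\|g\|_{H^r}\big),\label{prod}\\
\|[\Lambda^\theta,f]g\|_{L^2}&\le C\big(\|\Lambda f\|_{H^r}\|\Lambda^{-1}g\|_{H^{\theta+1-r}}+\|\Lambda f\|_{H^{\theta+1-r}}\|\Lambda^{-1}g\|_{H^r}\big).\label{comm}
\end{align}
\end{lemma}

{\bf Proof.} The first claim follows from $L^1*L^1\subset L^1$. Since $\jb{k+\ell}^\theta\le C(\jb k^\theta+\jb\ell^\theta)$, the Fourier transform of $\Lambda^\theta(fg)$ is bounded pointwise by a constant times
\begin{equation}\label{conv}
|\hat f|*|\widehat{\Lambda^\theta g}|+|\widehat{\Lambda^\theta f}|*|\hat g| .
\end{equation}
Thus \eqref{tame} follows from $L^1*L^2\subset L^2$.

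Let $f^\sharp$ be the function with Fourier transform $|\hat f|$; it has the same Sobolev norms as $f$. By Plancherel's theorem, H\"older's inequality and the embeddings $H^r\subset L^{2/(1-r)}$ and $H^{1-r}\subset L^{2/r}$,
\[
\big\||\hat f|*|\hat h|\big\|_{L^2}=C\|f^\sharp h^\sharp\|_{L^2}\le C\|f\|_{H^r}\|h\|_{H^{1-r}} .
\]
Applying this to the pairs $(f,\Lambda^\theta g)$ and $(g,\Lambda^\theta f)$, we bound the $L^2$ norm of \eqref{conv} by the right-hand side of \eqref{prod}.

In the commutator, $\hat f(k)\hat g(\ell)$ is multiplied by $\jb{k+\ell}^\theta-\jb\ell^\theta$, and we claim that
\[
\big|\jb{k+\ell}^\theta-\jb\ell^\theta\big|\le C\,\frac{\jb k}{\jb\ell}\,\big(\jb k^\theta+\jb\ell^\theta\big).
\]
This is clear if $\jb\ell\le2\jb k$. Otherwise $|\jb{k+\ell}-\jb\ell|\le|k|\le\jb\ell/2$, and the mean value theorem bounds the left-hand side by $C|k|\jb\ell^{\theta-1}$. So the Fourier transform of $[\Lambda^\theta,f]g$ is bounded by a constant times \eqref{conv} with $(\Lambda f,\Lambda^{-1}g)$ in place of $(f,g)$, which gives \eqref{comm}. $\Box$

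\medskip
The second estimate of the next lemma is the inequality of Brezis and Gallouet \cite{bg}, with their proof.

\begin{lemma}\label{lem:bg}
For $0<r<1$ we have
\[
\|f\|_\W^4\le C\|f\|_{H^1}^3\|f\|_{H^{1+r}},\qquad
\|f\|_\W^2\le C+C\|f\|_{H^1}^2\ln\big(e+\|f\|_{H^{1+r}}^2\big).
\]
\end{lemma}

{\bf Proof.} The Cauchy-Schwarz inequality gives $\|f\|_\W\le C\|f\|_{H^{1+r/4}}$, and the first estimate follows by interpolation. Applied separately on $\{\jb k\le R\}$ and $\{\jb k>R\}$, with $R\ge1$, it gives
\[
\|f\|_\W^2\le C\|f\|_{H^1}^2\ln R+CR^{-2r}\|f\|_{H^{1+r}}^2 .
\]
We choose $R^{2r}=e+\|f\|_{H^{1+r}}^2$. $\Box$

\subsection{Proof of Theorem~\ref{thm}}

We set
\[
r\df\min\{s,1/2\},\qquad Y\df e+X_r^2,\qquad \kappa\df\min\{\nu,\Gamma L\}.
\]
Let $J_n$ be the orthogonal projection onto the frequencies $|k|\le n$, and let $J_\infty$ be the identity. We write $H=-L\Lambda^2Q+F$, with $F\df(L-a)Q-c|Q|^2Q$, and consider, for pairs with $J_n(Q,u)=(Q,u)$, the system
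\begin{equation}\label{sysn}
\left\{\begin{array}{ll}
\partial_tQ+\Gamma L\Lambda^2Q=J_n\big(S_Q\nabla u+R_1\big),& R_1\df\Gamma F-u\cdot\nabla Q,\\[2pt]
\partial_tu-\nu\Delta u=J_n\mathcal P\nabla\cdot\big(LS_Q^*\Lambda^2Q-R_2\big),\quad& R_2\df S_Q^*F+u\otimes u+L\nabla Q\odot\nabla Q .
\end{array}\right.
\end{equation}
For $n=\infty$ this is exactly \eqref{sys}. The constants below do not depend on $n$ or $T$.

\medskip
{\it Step 1. The differential inequality}

\smallskip
Let $n\le\infty$ and let $(Q,u)$ be a solution of \eqref{sysn} in the class \eqref{class}. We claim that, for each $0<\theta\le s$,
\begin{equation}\label{main}
\frac{d}{dt}X_\theta^2+\kappa X_{\theta+1}^2\le CX_\theta^2+C(1+X_0^6)(1+\xi^2\ln Y)\,X_r^2X_{\theta+1-r}^2 .
\end{equation}
We apply $\Lambda^\theta$ to \eqref{sysn}, pair the two equations with $L\Lambda^{\theta+2}Q$ and $\Lambda^\theta u$ respectively, and add. The projections $J_n$ and $\mathcal P$ drop out, since they are self-adjoint and fix the test functions. The terms of highest order are
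\[
L\big(S_Q\Lambda^\theta\nabla u,\Lambda^{\theta+2}Q\big)-L\big(S_Q^*\Lambda^{\theta+2}Q,\Lambda^\theta\nabla u\big),
\]
and they cancel by Lemma~\ref{lem:adj}. What remains is
\begin{align*}
\frac12\frac{d}{dt}X_\theta^2+\Gamma L^2\|Q\|_{H^{\theta+2}}^2+\nu\|\nabla u\|_{H^\theta}^2
={}&L\big([\Lambda^\theta,S_Q]\nabla u+\Lambda^\theta R_1,\ \Lambda^{\theta+2}Q\big)\\
&-\big(L[\Lambda^\theta,S_Q^*]\Lambda^2Q-\Lambda^\theta R_2,\ \Lambda^\theta\nabla u\big).
\end{align*}
As $\|\nabla u\|_{H^\theta}^2=\|u\|_{H^{\theta+1}}^2-\|u\|_{H^\theta}^2$, Young's inequality gives
\begin{equation}\label{pre}
\begin{aligned}
\frac{d}{dt}X_\theta^2+\kappa X_{\theta+1}^2\le C\Big(X_\theta^2&+\|[\Lambda^\theta,S_Q]\nabla u\|_{L^2}^2+\|[\Lambda^\theta,S_Q^*]\Lambda^2Q\|_{L^2}^2\\
&+\|R_1\|_{H^\theta}^2+\|R_2\|_{H^\theta}^2\Big).
\end{aligned}
\end{equation}
Put $Z\df X_rX_{\theta+1-r}$. There are three kinds of terms to estimate.

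\smallskip
(i) \emph{Commutators.} By \eqref{defS} and \eqref{adj}, each coefficient of the linear maps $S_Q$ and $S_Q^*$ is a constant, which commutes with $\Lambda^\theta$, plus a function $f=P_1(Q)+\xi P_2(Q)$, where $P_1$ is a linear form and $P_2$ a quadratic form. Let $g$ be an entry of $\nabla u$ or of $\Lambda^2Q$. By \eqref{tame} and the definition of $X_\mu$,
\[
\|\Lambda f\|_{H^\mu}\le C(1+|\xi|\|Q\|_\W)X_\mu,\qquad \|\Lambda^{-1}g\|_{H^\mu}\le CX_\mu,\qquad \mu\in\{r,\ \theta+1-r\}.
\]
By \eqref{comm}, both commutators are bounded in $L^2$ by $C(1+|\xi|\|Q\|_\W)Z$.

\smallskip
(ii) \emph{Quadratic terms.} By \eqref{prod}, the terms $u\cdot\nabla Q$, $u\otimes u$ and $\nabla Q\odot\nabla Q$ are bounded in $H^\theta$ by $CZ$.

\smallskip
(iii) \emph{Bulk terms.} $F$ and $S_Q^*F$ are polynomials in $Q$ of degree at most five, with no constant term. By repeated use of \eqref{tame}, followed by the first estimate of Lemma~\ref{lem:bg}, their $H^\theta$ norms are at most
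\[
C(1+\|Q\|_\W^4)\|Q\|_{H^\theta}\le C(1+X_0^3X_r)X_\theta\le CX_\theta+CX_0^3Z .
\]

The right-hand side of \eqref{pre} is therefore at most $CX_\theta^2+C(1+X_0^6+\xi^2\|Q\|_\W^2)Z^2$. The second estimate of Lemma~\ref{lem:bg} gives $\|Q\|_\W^2\le C(1+X_0^2)\ln Y$, and \eqref{main} follows.

\medskip
{\it Step 2. The low norm controls the high norm}

\smallskip
Take $\theta=s$ in \eqref{main} and let $\delta\df r/(s+1)$. By interpolation, $X_{s+1-r}\le X_0^\delta X_{s+1}^{1-\delta}$. Each of $X_0^2$, $X_r^2$ and $\ln Y$ is at most $Y$, so the right-hand side of \eqref{main} is at most
\[
CY^5X_{s+1-r}^2\le CY^6X_{s+1}^{2(1-\delta)} .
\]
By Young's inequality, with $m\df6/\delta$ and a constant $C_0$ that we now fix,
\begin{equation}\label{high}
\frac{d}{dt}X_s^2+\frac\kappa2X_{s+1}^2\le C_0Y^m .
\end{equation}

\medskip
{\it Step 3. Local existence}

\smallskip
For finite $n$, consider the Hilbert space of pairs $(Q,u)\in L^2$ with $Q$ valued in $S_0^{(2)}$, $\nabla\cdot u=0$ and $J_n(Q,u)=(Q,u)$. All Sobolev norms are equivalent on it. By (F1) and Lemma~\ref{lem:adj}, \eqref{sysn} is an ordinary differential equation in this space, given by a continuous polynomial vector field. Let $(Q^n,u^n)$ be its solution with initial value $J_n(\bar Q,\bar u)$; it exists as long as it stays bounded. Set
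\begin{equation}\label{time}
y_0\df e+L\|\bar Q\|_{H^{s+1}}^2+\|\bar u\|_{H^s}^2,\qquad T_0\df C_0^{-1}(2y_0)^{-m}.
\end{equation}
As long as $t\le T_0$ and $e+X_s^2\le2y_0$, we have $Y\le2y_0$, and \eqref{high} gives
\[
e+X_s^2(t)+\frac\kappa2\int_0^tX_{s+1}^2\,dt'\le y_0+1<2y_0 .
\]
Hence $(Q^n,u^n)$ exists on $[0,T_0]$ and is bounded in the class \eqref{class}, uniformly in $n$. As noted after \eqref{class}, its time derivative is then bounded in $L^2(0,T_0;H^s\times H^{s-1})$.

By weak compactness and (F3), and because $s>0$, a subsequence converges to a pair $(Q,u)$ in the class \eqref{class}, strongly in
\[
L^2(0,T_0;H^2_{loc}\times H^1_{loc})\cap C([0,T_0];H^1_{loc}\times L^2_{loc}).
\]
In addition, $Q^n$ is uniformly bounded in $L^\infty$. So the terms $S_Q\nabla u$, $S_Q^*\Lambda^2Q$, $R_1$ and $R_2$, evaluated along the subsequence, converge in $L^1_{loc}$ to their values at $(Q,u)$. They are bounded in $L^2((0,T_0)\times\R^2)$, and hence converge weakly in that space. Moving $J_n$ and $\mathcal P$ onto the test functions, we can pass to the limit in \eqref{sysn}. Thus $(Q,u)$ is a regular solution on $[0,T_0]$ with initial value $(\bar Q,\bar u)$.

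\medskip
{\it Step 4. The global bound}

\smallskip
Let $(Q,u)$ be a regular solution on any interval $[0,T]$, with initial value $(\bar Q,\bar u)$. We take $\theta=r$ in \eqref{main}, so that $X_{\theta+1-r}=X_1$, and divide by $Y$:
\[
(\ln Y)'\le h\,(1+\xi^2\ln Y),\qquad h\df C(1+X_0^6)(1+X_1^2).
\]
Proposition~\ref{prop:energy} gives $\int_0^th\,dt'\le Ke^{Kt}$. By Gronwall's lemma,
\[
\ln Y(t)\le\Big(\ln Y(0)+\int_0^th\,dt'\Big)\exp\Big(\xi^2\int_0^th\,dt'\Big)\le Ke^{Kt}\exp\big(\xi^2Ke^{Kt}\big).
\]
Inserting this into \eqref{high} and integrating, we obtain, with a larger $K$ that is still independent of $T$,
\begin{equation}\label{final}
X_s^2(t)+\frac\kappa2\int_0^tX_{s+1}^2\,dt'\le\Phi(t)\df\exp\Big(Ke^{Kt}\exp\big(\xi^2Ke^{Kt}\big)\Big),\qquad 0\le t\le T.
\end{equation}

By (F2), the solution is continuous on $[0,T]$ with values in $H^{s+1}\times H^s$. We may therefore apply Step 3 at time $T$. By \eqref{time} and \eqref{final}, this extends it as a regular solution for an additional time of at least $C_0^{-1}(2e+2\Phi(T))^{-m}$. The extended solution again satisfies \eqref{final}, with the same $\Phi$. Since $\Phi$ is bounded on bounded intervals, repeating the extension produces a solution on all of $\R_+$, with the stated regularity.

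Finally, after enlarging $K$, we have $\Phi(t)\le Ke^{e^{e^{Kt}}}$ for every $\xi$, and $\Phi(t)\le Ke^{e^{Kt}}$ for $\xi=0$. Indeed, for $t\le1$ the prefactor suffices, and for $t\ge1$ each multiplicative constant in \eqref{final} is at most $e^{Kt}$. $\Box$

\end{document}
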